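\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Periodic Orbits, Explored Volume and Localization\\ in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Our goal is to find, without approximation, which periodic orbits produce
the plateau of the spectral form factor in a disordered system. We consider
unitary networks on $\Z^d$ with independent random phases. At any disorder,
the orbits that spend a finite fraction of their period in a given channel
carry exactly the weight of the point spectrum, and their occupation numbers
are distributed like eigenfunction intensities. In the exponentially localized
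regime we prove that the orbits surviving at time $T$ fill a deterministic
convex body of volume $\Omega(T)\sim\mathrm{const}\,(\ln T)^d$. The orbits
that dominate the classical sum cancel. The smoothed form factor obeys
$1-\bar K(T)\sim2^{d-1}\Omega(T)/T$, with a coefficient that depends only on
the dimension. This turns the `running Heisenberg time' of Allen and Cohen
into a quantitative law and shows that it must be computed with quantal,
rather than classical, weights.
\end{abstract}

\section{Introduction}

The form factor of a disordered system is a double sum over periodic orbits
(POs). At short times the diagonal approximation \cite{berry} suffices. In a
localized system it fails at a breaktime that does not depend on the size of
the sample, and the form factor then saturates. The failure has been
attributed to correlations between classical actions \cite{argaman}.

Cohen \cite{cohen} proposed to organize these correlations by the volume that
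an orbit explores. Orbits that explore different regions are uncorrelated, and
each region has its own Heisenberg time. Inserting the classically explored
volume, he recovered a criterion of Allen \cite{allen} and a qualitative
picture of localization in one to three dimensions. The quantitative step
remained open. His assumption of `ballistic like correlations' (BLC) gives
half of the correct plateau in $d=1$ and also fails for $d>1$. He suggested
looking for the true weight of each class of orbits. See also \cite{cps}.

Later PO theories of localization concern $d=1$. Schanz and Smilansky
\cite{schanz} summed the orbits for the return probability of a
single-channel chain, and Brouwer and Altland \cite{brouwer} treated transport
through a chain of cavities. The form factor of a thick wire is known from the
$\sigma$-model \cite{marinho}. For $d>1$ its long-time tail has been estimated
\cite{ghosh} from the two-level hybridization argument of Mott \cite{mott} and
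of Sivan and Imry \cite{sivan}. On the rigorous side, recent preprints
\cite{openai} address the spectral type of the Anderson Hamiltonian in $d=2$
and $d\ge3$, but they do not concern orbit sums. We know of no published
identification of the contributing orbits in $d>1$.

Here we supply that identification in every dimension, together with its
consequence for the form factor. Section 2 defines the model and states the
main result. Section 3 relates long POs to eigenfunctions. Section 4 sums the
off-diagonal terms exactly. Neither of these two sections assumes
localization. Section 5 collects the estimates for a localized network, and
section 6 proves the main result and compares it with the BLC scheme.

We work with networks, for which the trace formula is exact and the classes of
orbits with equal action are orthogonal \cite{kottos,tanner}. Time reversal
symmetry, in the form of a symmetric scattering matrix, is allowed but not
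required.

\section{Breaktime for Disordered Networks}

Each cell of $\Z^d$ contains $m$ channels. The position of channel $j$ is
$x_j$, and $|j-k|$ means $|x_j-x_k|$. One step of the evolution is
\begin{equation}
U=SD,\qquad D=\mathrm{diag}(e^{i\phi_j}),
\end{equation}
where the phases are independent and uniform. The scattering matrix $S$ is
unitary, has finite range and is independent of the phases. It may be periodic,
or be assembled from independent identically distributed cell matrices. The
disorder average is $\E$, and $C,c$ denote positive constants that may change
from line to line.

A closed walk $j_0\to j_1\to\dots\to j_t=j_0$ has amplitude
$\prod_iS_{j_{i+1}j_i}$ and action $n\cdot\phi$. Here $n_j$ is the number of
its visits to $j$, so that $t=\sum_jn_j$. Let $A_n$ be the total amplitude of
the closed walks with occupation numbers $n$, all starting points being
counted. The set explored by this class of walks is
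$\cE(n)=\{j:n_j\ge1\}$. Shifting the starting point does not change the
amplitude, and therefore
\begin{equation}\label{trace}
(U^t)_{jj}=\sum_{\sum n=t}\frac{n_j}{t}\,A_n\,e^{in\cdot\phi}.
\end{equation}
Fix a root channel $o$ in the cell at the origin, and define
\begin{equation}\label{K}
K(t)=\sum_j\E\,(U^t)_{jj}\overline{(U^t)_{oo}}
=\sum_{\sum n=t}\frac{n_o}{t}\,\E|A_n|^2 .
\end{equation}
Averaged over the $m$ roots, this is $\E|\mathrm{tr}\,U^t|^2$ per channel in a
large sample. All results below hold for each root. The Poisson plateau is
$K=1$. Note that $|A_n|^2$ contains all the interference between orbits.

We smooth over times of order $T$. With $\eta=1/T$ and $r^2=1-\eta$, put
\begin{equation}\label{mu}
\mu_T(n)=\eta\,r^{2(t-1)}\,\frac{n_o}{t}\,\E|A_n|^2,\qquad
\bar K(T)=\sum_n\mu_T(n)=\eta\sum_{t\ge1}r^{2(t-1)}K(t).
\end{equation}
These non-negative weights define the quantally explored volume
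\begin{equation}
\Omega(T)=\sum_n\mu_T(n)\,\#\cE(n).
\end{equation}
A closed network of $\Omega$ channels has Heisenberg time $\Omega$, so
$\Omega(T)$ is a running Heisenberg time.

Let $G=(1-rU)^{-1}$. We call the network \emph{localized} if the following two
conditions hold.
\begin{itemize}
\item[(C)] There is a periodic set of steps $k\to j$, each with
$\E\ln|S_{jk}|>-\infty$, along which every channel can be reached from every
other.
\item[(L)] For some $s\in(0,1)$ and all $r$ close to $1$,
$\E|G_{jk}|^s\le Ce^{-c|j-k|}$.
\end{itemize}
Condition (L) is the fractional moment criterion \cite{am}. In the unitary
Anderson model, $S$ is the $d$-fold tensor power of a five-diagonal matrix with
a transmission amplitude in $(0,1)$, and (C) is immediate. For that model (L)
is a theorem for every amplitude when $d=1$, and for small amplitude in every
$d$ \cite{joye,hjs}.

\begin{theorem}\label{main}
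In a localized network let $\gamma$ be the norm on $\mathbb R^d$ that gives the
typical decay $|G_{jo}|^2\approx e^{-\gamma(x_j)}$ (Lemma \ref{decay} below).
Let $|\cB|$ be the volume of its unit ball, and let
$\cB_T=\{j:\gamma(x_j)\le\ln T\}$. As $T\to\infty$:
\begin{itemize}
\item[(a)] The contributing orbits explore $\cB_T$, in the sense that
\[
\sum_n\mu_T(n)\,\#\big(\cE(n)\,\triangle\,\cB_T\big)=o\big((\ln T)^d\big).
\]
In particular $\Omega(T)\sim m|\cB|(\ln T)^d$.
\item[(b)] If $x_j/\ln T\to y\ne0$, then in $\mu_T$-probability
\[
\frac{\ln(1+n_j)}{\ln T}\ \to\ \max\{1-\gamma(y),0\}.
\]
\item[(c)] The form factor approaches its plateau according to
\begin{equation}\label{law}
1-\bar K(T)\ \sim\ 2^{d-1}\,\frac{\Omega(T)}{T}.
\end{equation}
\end{itemize}
Moreover, at each time $t$ and without smoothing:
\begin{itemize}
\item[(d)] The orbits that reach distance $L$ from the root contribute at most
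$Ct^2e^{-cL}$ to $K(t)$.
\end{itemize}
\end{theorem}

\section{Quantal-Classical Duality}

Our tool is the first-return matrix of a finite set $B$ of channels, familiar
from the theory of quantum recurrence \cite{bgvw}. Give a walk of $t$ steps the
weight $r^t$ times its amplitude and phase factor. For $j,k\in B$ let $W_{jk}$
be the sum over walks of at least one step from $k$ to $j$ with no intermediate
visit to $B$. Let $\chi$ be the matrix whose column $k\in B$ has entries
$\delta_{lk}$ for $l\in B$ and, for $l\notin B$, the sum over walks from $k$ to
$l$ that do not revisit $B$. Both sums are convergent Neumann series.

If $P$ is the embedding of $\ell^2(B)$, then adding one step to each walk gives
\begin{equation}\label{step}
rU\chi=\chi-P(1-W).
\end{equation}
Solving for $\chi$, and taking scalar products of columns, we obtain
\begin{equation}\label{basic}
GP=\chi\,(1-W)^{-1},\qquad G_B=(1-W)^{-1},\qquad
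1-W^\dagger W=\eta\,\chi^\dagger\chi ,
\end{equation}
where $G_B=P^\dagger GP$. Since $\chi^\dagger\chi\ge1$, we have $\|W\|\le r$.
Column $k$ of $W$ depends on the phases in $B$ only through a factor
$e^{i\phi_k}$.

For $B=\{o\}$ write $w=W_{oo}$. The power $w^k$ collects the closed walks from
$o$ with $n_o=k$. By (\ref{trace}),
\begin{equation}\label{wk}
w^k=\sum_{n:\,n_o=k}r^t\,\frac kt\,A_n\,e^{in\cdot\phi}.
\end{equation}

For each eigenvalue of $U$ that is seen by $e_o$, let $\psi$ be the normalized
projection of $e_o$ on the eigenspace. The derivative of an eigenphase with
respect to $\phi_j$ is $|\psi_j|^2$, so stationary phase suggests
$n_j\approx t|\psi_j|^2$. A similar mechanism governs translation invariant
quantum walks \cite{bbbp}. For an infinite disordered network it takes the
following form.

\begin{theorem}\label{dual}
In any network, let $g$ be a bounded continuous function of finitely many
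coordinates, which vanishes when the coordinate $o$ is close to zero. Then
\begin{equation}\label{duality}
\lim_{T\to\infty}\sum_n\mu_T(n)\,g(n/t)=\E\sum_\psi|\psi_o|^2\,g(|\psi|^2).
\end{equation}
Hence the weight $\mu_T(n_o>\delta t)$ tends, as $T\to\infty$ and then
$\delta\to0$, to the mean weight of the point spectrum at $o$. If the spectrum
is pure point, then $\bar K(T)\to1$, and $g$ need not vanish anywhere.
\end{theorem}

\begin{proof}
\emph{Step 1: the limit of $\chi$.} Take $B=\{o\}$, let $Q$ project on the
other channels, and put $U_Q=QUQ$. Then
\[
\chi=e_o+r(1-rU_Q)^{-1}QUe_o .
\]
The contraction $U_Q$ has at most countably many unimodular eigenvalues, and
its law is invariant under multiplication by a phase. So almost surely $1$ is
not an eigenvalue. By the mean ergodic theorem, $\eta(1-rU_Q)^{-1}\to0$
strongly as $r\to1$.

If $\|\chi\|$ does not tend to infinity, a weak limit point provides a solution
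$u$ of $(1-U_Q)u=QUe_o$. In that case
\[
(1-rU_Q)^{-1}QUe_o=u-(1-r)(1-rU_Q)^{-1}U_Qu\ \to\ u .
\]
Thus either $\|\chi\|\to\infty$ or $\chi$ converges in norm. Call the second
event $\cR$, and on it let $p_j=\lim|\chi_j|^2/\|\chi\|^2$.

\emph{Step 2: the generating function.} Let $h$ be a bounded real sequence.
A tilde refers to the phases $\phi+\eta h$. Parseval's identity and (\ref{wk})
give
\begin{equation}\label{char}
\sum_n\frac{n_o}{t}\,\mu_T(n)\,e^{i\eta n\cdot h}
=\frac{\eta}{r^2}\,\E\,\frac{\tilde w\bar w}{1-\tilde w\bar w}.
\end{equation}
We have $|1-\tilde w\bar w|\ge(1-|w|^2)/2=\eta\|\chi\|^2/2$. The integrand,
including its prefactor, is therefore at most $2/\|\chi\|^2\le2$, and it tends
to zero outside $\cR$. From (\ref{step}),
\begin{align*}
1-\tilde w\bar w&=\langle\chi,(1-r^2e^{i\eta h})\tilde\chi\rangle,\\
\tilde\chi-\chi&=r(1-r\tilde U_Q)^{-1}QS(\tilde D-D)\chi .
\end{align*}
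On $\cR$ the vector $\eta^{-1}QS(\tilde D-D)\chi$ converges in norm. The
operator $\eta(1-r\tilde U_Q)^{-1}$ has norm at most $2$. Applied to any basis
vector it tends to zero in probability, because $\tilde U_Q$ and $U_Q$ have the
same law. Hence $\tilde\chi-\chi\to0$ in probability on $\cR$, and (\ref{char})
tends to
\[
\E\Big[1_\cR\,\frac{p_o}{1-ih\cdot p}\Big]
=\E\Big[1_\cR\,p_o\int_0^\infty e^{-\tau}e^{i\tau h\cdot p}\,d\tau\Big].
\]
Take $h$ constant outside a finite set and apply L\'evy's continuity theorem.
Under the weights $(n_o/t)\mu_T$, the variables $(t/T,n_j/T)$ converge jointly
to $(\tau,\tau p_j)$. Testing against $g(n/t)\,t/n_o$ shows that the left side
of (\ref{duality}) equals $\E[1_\cR\,g(p)]$.

\emph{Step 3: spectral averaging.} This is the argument of Simon and Wolff
\cite{sw}. Replace $r$ by $re^{-i\theta}$, which amounts to shifting all
phases. The set $\Theta$ of angles at which $\chi$ converges, and the limits
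$p(\theta)$, do not depend on $\phi_o$. The spectral measure of $e_o$ has
Poisson integral $\eta\|\chi\|^2/|1-w|^2=(1-|w|^2)/|1-w|^2$. Its average over
$\phi_o$ is $1$, so the averaged measure is $d\theta/2\pi$.

At an atom, $\chi=Ge_o/G_{oo}$ converges to a multiple of $\psi$, so
$\theta\in\Theta$ and $p(\theta)=|\psi|^2$. Conversely, let $\theta\in\Theta$.
If $w\to1$, then (\ref{step}) shows that $\theta$ is an atom. Otherwise the
Poisson integral tends to zero, and such angles carry no spectral measure.
Thus $\Theta$ carries exactly the point spectrum, and the right side of
(\ref{duality}) is
\[
\E\int_\Theta g(p(\theta))\,\frac{d\theta}{2\pi}=\E[1_\cR\,g(p)].
\]
The last assertion follows because the total mass $\bar K$ is at most $1$, by
Theorem \ref{exact} below, whose proof is independent of the present one.
\end{proof}

\section{Beyond the Diagonal Approximation}

The distance from the plateau can be computed by singling out two channels.
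For $B=\{o,j\}$ write
\begin{equation}
W=\begin{pmatrix}a&b'\\ b&a'\end{pmatrix},\qquad
\Delta=\det(1-W^\dagger W),\qquad \sigma=|b|^2+|b'|^2 .
\end{equation}
Thus $b$ is the amplitude for going from $o$ to $j$, and $b'$ is the amplitude
for coming back.

\begin{theorem}\label{exact}
In any network and for every $T>1$,
\begin{equation}\label{V}
1-\bar K(T)=\frac{V(T)}{2(T-1)},\qquad V(T)=\sum_{j\ne o}\E\,v_j ,
\end{equation}
where
\begin{equation}\label{v}
v_j=1-\frac{\Delta}
{\sqrt{\big[\Delta+(|b|-|b'|)^2\big]\big[\Delta+(|b|+|b'|)^2\big]}}\ \in[0,1].
\end{equation}
\end{theorem}

\begin{proof}
Let
\[
\rho=\sum_{t\in\Z}r^{|t|}U^t=G+G^\dagger-1=\eta\,G^\dagger G .
\]
The average over a common shift of all phases removes products of unequal
times. Hence
\[
\sum_j\E(\rho_{jj}\rho_{oo}-1)=2(T-1)\bar K,\qquad
\sum_j\E|\rho_{jo}|^2=\E(\rho^2)_{oo}=2T-1 .
\]
Both sums converge absolutely, since $S$ has finite range. Subtracting them and
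separating the term $j=o$, we find
\[
\sum_{j\ne o}\big(1-\E\det\rho_B\big)=2(T-1)(1-\bar K).
\]
The determinant is the one introduced by Minami \cite{minami} to bound level
clustering. Here we evaluate its average. By (\ref{basic}),
$\det\rho_B=\Delta/|\det(1-W)|^2$.

Averaging over $\phi_o$ and $\phi_j$ multiplies the columns of $W$ by
independent phases $\xi$ and $\zeta$, and leaves $\Delta$, $|b|$ and $|b'|$
unchanged. With $\delta=\det W$, the determinant of $1-W$ becomes
$(1-a\xi)-\zeta(a'-\delta\xi)$. It has no zero for $|\zeta|\le1$. The average
of its inverse squared modulus over $\zeta$ is therefore
\[
\frac1{|1-a\xi|^2-|a'-\delta\xi|^2}=\frac1{\alpha-2\,\mathrm{Re}\,\beta\xi},
\]
where $\alpha=1+|a|^2-|a'|^2-|\delta|^2$ and $\beta=a-\overline{a'}\delta$.
The average over $\xi$ is then $(\alpha^2-4|\beta|^2)^{-1/2}$. Expanding both
sides shows that
\[
\alpha^2-4|\beta|^2=\big(1-|a|^2-|a'|^2+|\delta|^2\big)^2-4|aa'-\delta|^2
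=(\Delta+\sigma)^2-4|bb'|^2 ,
\]
which is the product under the root in (\ref{v}).
\end{proof}

We shall use the resulting bounds
\begin{equation}\label{vbounds}
1-(1+2\sigma/\Delta)^{-1/2}\ \le\ v_j\ \le\ \sigma/\Delta .
\end{equation}
They show that $V(T)$ counts the channels with $\sigma\gtrsim\Delta$. The
plateau is reached if and only if this correlation volume is $o(T)$. To relate
it to the explored volume we must also count visits to $j$.

\begin{lemma}\label{visits}
For $0\le\lambda\le1$ let $w_\lambda=a+\lambda bb'/(1-\lambda a')$, and let a
dot denote $r\,\partial_r$. Then
\begin{equation}\label{F}
\sum_n\mu_T(n)\,\lambda^{2n_j}=\E F_\lambda,\qquad
F_\lambda=\frac{\eta\,\dot w_\lambda\bar w_\lambda}{r^2(1-|w_\lambda|^2)},
\qquad |F_\lambda|\le1 .
\end{equation}
\end{lemma}

\begin{proof}
The function $w_\lambda$ is $w$ with $e^{i\phi_j}$ replaced by
$\lambda e^{i\phi_j}$. The dot multiplies each term of (\ref{wk}) by $t$, so
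\[
\frac1k\,\E\big[(r\partial_rw_\lambda^k)\,\bar w_\lambda^k\big]
=\sum_{n:\,n_o=k}\lambda^{2n_j}\,r^{2t}\,\frac kt\,\E|A_n|^2 .
\]
Summation over $k\ge1$ gives the identity. As a function of complex $r$,
$w_\lambda$ maps the unit disc into itself and vanishes at the origin. The
Schwarz--Pick lemma gives $|w_\lambda|\le r$ and
$|\dot w_\lambda|\le r(1-|w_\lambda|^2)/\eta$.
\end{proof}

\section{Theory of Localized Networks}

From now on we assume (C) and (L), and take $T$ large. Put
\[
Y^2=\|Ge_o\|^2+\|Ge_j\|^2 .
\]
Since $\|Ge_k\|^s\le\sum_l|G_{lk}|^s$, condition (L) gives
\begin{equation}\label{Y}
\E\,Y^s\le C
\end{equation}
uniformly in $j$ and $T$. Also $\mathrm{Re}\,G_{kk}\ge1/2$, so $Y^2\ge1/2$.

\begin{lemma}\label{est}
Let $\kappa=1-\lambda^2>0$. Then
\begin{gather}
2|G_{jo}|/Y^2\le|b|\le4|G_{jo}|,\qquad
\eta^2\le\Delta\le4\eta^2Y^4,\label{e1}\\
|F_\lambda|\le\frac{CY^{10}\,\eta}{\kappa|b|^2},\qquad
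|F_1-F_\lambda|\le CY^{10}\Big(\sqrt\sigma+\frac{\kappa\sigma}{\eta}\Big).
\label{e2}
\end{gather}
The bounds on $b$ also hold for $b'$, with $G_{oj}$ in place of $G_{jo}$.
\end{lemma}

\begin{proof}
By (\ref{basic}), $G_{jo}=b\det G_B$. Furthermore
$1/4\le|\det G_B|\le Y^2/2$, from $\|1-W\|\le2$ and Hadamard's inequality. Next
$\Delta=\eta^2\det\chi^\dagger\chi$, where $\chi^\dagger\chi\ge1$ and
$\mathrm{tr}\,\chi^\dagger\chi\le4Y^2$. This proves (\ref{e1}).

We have $\dot W=(1-W)\dot G_B(1-W)$ and $\dot G=G^2-G$. Since $G$ is normal,
$\|P^\dagger G^2P\|\le Y^2$, and hence $\|\dot W\|\le CY^2$. Moreover
\[
\frac1{|1-\lambda a'|}\le\frac2{|1-a'|}=\frac{2|\det G_B|}{|G_{oo}|}\le2Y^2 .
\]
The formula for $w_\lambda$ now gives, for all $\lambda\in[0,1]$,
\begin{equation}\label{e3}
|\dot w_\lambda-\dot a|\le CY^6\sqrt\sigma,\qquad
|\dot w_\lambda|\le CY^6,\qquad
|w_1-w_\lambda|\le\kappa\sigma Y^4 .
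\end{equation}

With $u=b/(1-\lambda a')$, the contraction $W$ maps $(1,\lambda u)$ to
$(w_\lambda,u)$. Therefore $1-|w_\lambda|^2\ge\kappa|u|^2\ge\kappa|b|^2/4$,
which proves the first bound in (\ref{e2}).

For the second bound write $F_\lambda=N_\lambda/M_\lambda$ with
$M_\lambda=(1-|w_\lambda|^2)/\eta\ge1$. Then
\[
F_1-F_\lambda=\frac{N_1-N_\lambda}{M_1}+F_\lambda\,\frac{M_\lambda-M_1}{M_1}.
\]
By (\ref{e3}), $|N_1-N_\lambda|\le CY^{10}\sqrt\sigma$ and
$|M_\lambda-M_1|\le2\kappa\sigma Y^4/\eta$. Since $|F_\lambda|\le1$, the
bound follows.
\end{proof}

It remains to determine the size of $G_{jo}$. We use a subadditive
construction of the kind that Zerner \cite{zerner} applied to positive Green
functions. It is only a tool here. We give the proof because we need it for
complex amplitudes and uniformly as $r\to1$. Write
$\ell_r(k,j)=-\ln|G_{jk}|^2$.

\begin{lemma}\label{decay}
There is a deterministic norm $\gamma$ such that, when $|x_j|\to\infty$ and
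$r\to1$ in any manner,
\[
\E\,|\ell_r(o,j)-\gamma(x_j)|+\E\,|\ell_r(j,o)-\gamma(x_j)|=o(|x_j|).
\]
\end{lemma}

\begin{proof}
Below, $Z$ denotes a non-negative random variable whose second moment is
bounded uniformly in $r$ and in the channels involved.

\emph{Step 1: small values.} For $|u|\le1$ and a uniform phase $\xi$, the
second moment of $\ln|1-u\xi|$ is bounded uniformly in $u$. Consider a
polynomial of degree at most one in each of a fixed number of independent
phases. By induction on that number, its modulus is at least $e^{-Z}$ times
the modulus of any prescribed coefficient.

\emph{Step 2: gluing.} Let $l\ne j,k$ and $\xi=e^{i\phi_l}$. Splitting walks at
their visits to $l$ gives
\[
G_{jk}=g_0+\frac{g_1g_2\,\xi}{1-u\xi},\qquad
G_{jl}=\frac{g_1\xi}{1-u\xi},\qquad G_{lk}=\frac{g_2}{1-u\xi},
\]
where $g_0,g_1,g_2,u$ do not depend on $\xi$, and $|u|<1$. The polynomial
$(1-u\xi)G_{jk}=g_0+(g_1g_2-g_0u)\xi$ has a coefficient of modulus at least
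$|g_1g_2|/2$. By step 1,
\begin{equation}\label{glue}
\ell_r(k,j)\le\ell_r(k,l)+\ell_r(l,j)+Z .
\end{equation}
This also holds for $l=j$ or $l=k$, because $G_{ll}=1/(1-u\xi)$.

\emph{Step 3: one step.} Let $k\to j$, $j\neq k$, be one of the steps in (C).
Let $B$ contain $k$ and all channels within the range of $S$ from $k$. By
Cramer's rule, $G_{jk}\det(1-W)$ is a polynomial of the type considered in
step 1. Its coefficient of the monomial $e^{i\phi_k}$ is $rS_{jk}$, and
$|\det(1-W)|\le2^{\#B}$. So $\ell_r(k,j)\le-\ln|S_{jk}|^2+Z$.

Chain this inequality along a path by means of (\ref{glue}). For arbitrary
$j,k$, the positive part of $\ell_r(k,j)$ is then uniformly integrable, with
mean at most $C(1+|j-k|)$. The negative part is uniformly integrable by (L).

\emph{Step 4: the limit $r\to1$.} As a function of complex $r$, $G_{jk}$ is a
linear combination of functions with positive real part. It has radial limits
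at almost every angle, and so, by rotation invariance of the law, almost surely
at $r=1$. Step 3 gives $\ell_r\to\ell_1$ in $L^1$. Subharmonicity of
$\ln|G_{jk}|$ and rotation invariance give
\begin{equation}\label{sub}
\E\,\ell_r(k,j)\ge\E\,\ell_1(k,j).
\end{equation}
For $j\ne k$ we have
$|G_{jk}+\overline{G_{kj}}|=|\rho_{jk}|\le\eta\|Ge_j\|\|Ge_k\|$, which tends to
zero in probability. Hence $\ell_1(k,j)=\ell_1(j,k)$.

\emph{Step 5: the norm.} Let $o+x$ be the translate of $o$, and put
$\bar\ell(x)=\E\,\ell_1(o,o+x)$. This function is even, and
$\bar\ell(x+y)\le\bar\ell(x)+\bar\ell(y)+C$. It is at most $C(1+|x|)$ by
step 3, and at least $c|x|-C$ by (L) and Jensen's inequality. Therefore
$\gamma(x)=\lim_N\bar\ell(Nx)/N$ exists and extends to a norm, with
$\bar\ell\ge\gamma-C$. By (\ref{glue}) it does not depend on the root. From
(\ref{sub}) and (\ref{glue}),
\begin{equation}\label{mean}
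\E\,\ell_r(o,j)\ge\gamma(x_j)-C .
\end{equation}

\emph{Step 6: concentration.} Fix $\epsilon>0$. Choose finitely many
$y\in\Z^d$ whose directions are $\epsilon$-dense, each so long that
$|y|\ge1/\epsilon$ and $\bar\ell(y)\le\gamma(y)+\epsilon|y|$. Every distant
$x_j$ lies within $C\epsilon|x_j|$ of some $Ny$. By (\ref{glue}) and step 3,
$\ell_r(o,j)$ is at most
\[
\sum_{i=0}^{N-1}\ell_r\big(o+iy,\,o+(i+1)y\big)
\]
plus a non-negative term of mean at most $C\epsilon|x_j|$. Replacing $r$ by $1$
changes the sum by $o(N)$ in $L^1$, by step 4 and stationarity. The ergodic
theorem then replaces it by $N\bar\ell(y)$, again up to $o(N)$ in $L^1$.

Since $\epsilon$ is arbitrary, the positive part of $\ell_r(o,j)-\gamma(x_j)$
has mean $o(|x_j|)$. By (\ref{mean}), so does the negative part. Exchanging the
roles of $o$ and $j$ proves the statement for $\ell_r(j,o)$.
\end{proof}

\section{The Explored Volume and the BLC Scheme}

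\begin{proof}[Proof of Theorem \ref{main}]
\emph{Distant channels.} By (\ref{F}) and (\ref{e2}) with $\lambda=0$,
\[
\mu_T(n_j\ge1)=\E(F_1-F_0)\le\E\min\{2,\,CY^{10}T\sqrt\sigma\}.
\]
Bound the minimum by a constant times the power $s/20$ of its second entry.
The Cauchy--Schwarz inequality, together with (\ref{Y}), (\ref{e1}) and (L),
then gives the first of the estimates
\begin{equation}\label{far}
\mu_T(n_j\ge1)\le CTe^{-c|x_j|},\qquad \E\,v_j\le CTe^{-c|x_j|}.
\end{equation}
The second follows in the same way from
$v_j\le\min\{1,\sigma T^2\}\le(\sigma T^2)^{s/2}$. Thus, for a sufficiently
large $C_1$, the channels with $|x_j|>C_1\ln T$ contribute $o(1)$ to both
$\Omega$ and $V$. In particular $V=O((\ln T)^d)$, so the total mass of $\mu_T$
tends to $1$.

To prove (d), take $T=t+1$ in (\ref{far}). Then
$\eta r^{2(t-1)}\ge1/(e(t+1))$, and all terms in (\ref{mu}) are non-negative.
Summation over $|x_j|\ge L$ gives the bound. Bounded values of $t$ are covered
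by the finite range of $S$.

\emph{Channels at logarithmic distance.} Let $x_j/\ln T\to y\ne0$. By
Lemma \ref{decay}, (\ref{Y}) and (\ref{e1}), in probability
\begin{equation}\label{size}
|b|^2=T^{-\gamma(y)+o(1)},\qquad\sigma=T^{-\gamma(y)+o(1)},\qquad
\Delta=T^{-2+o(1)},\qquad Y=T^{o(1)} .
\end{equation}
Take $\kappa=1-\lambda^2=T^{-u}$ with $u\ge0$. Since $|F_\lambda|\le1$,
equation (\ref{e2}) and bounded convergence give
\[
\sum_n\mu_T(n)\,\lambda^{2n_j}\ \to\
\begin{cases}0,&u<1-\gamma(y),\\ 1,&u>1-\gamma(y).\end{cases}
\]
For $u>0$ and large $T$, the factor $\lambda^{2n_j}$ is at least $1/4$ when
$n_j\le T^u$, and at most $1/e$ when $n_j\ge T^u$. This proves (b).

For $u=0$ the factor is the indicator of $n_j=0$. So $\mu_T(n_j\ge1)$ tends to
$1$ if $\gamma(y)<1$, and to $0$ if $\gamma(y)>1$. Now
\[
\sum_n\mu_T(n)\,\#\big(\cE(n)\triangle\cB_T\big)
=\sum_{j\in\cB_T}\mu_T(n_j=0)+\sum_{j\notin\cB_T}\mu_T(n_j\ge1).
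\]
Divide by $(\ln T)^d$ and regard the sum over $|x_j|\le C_1\ln T$ as an
integral over $y$. The integrand is bounded and tends to zero almost
everywhere. This proves (a).

Finally, (\ref{vbounds}) and (\ref{size}) show that $\E\,v_j$ tends to $1$ if
$\gamma(y)<2$, and to $0$ if $\gamma(y)>2$. The same summation gives
\begin{equation}
V(T)\sim m|\cB|\,(2\ln T)^d\sim2^d\,\Omega(T).
\end{equation}
Inserting this in (\ref{V}) proves (c).
\end{proof}

The coefficient in (\ref{law}) has a simple origin. An orbit of period $T$
visits $j$ when the \emph{probability} $|b|^2$ exceeds $1/T$. Levels repel on
the scale $1/T$ when the \emph{amplitude} $|b|$ exceeds $1/T$, as in Mott's
argument. The second condition defines a ball twice as wide as the first.

For $d=1$ we may compare with the thick-wire result \cite{marinho}. There
$1-K(t)$ decays as $1/t$, with a coefficient twice as large in the unitary
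class as in the orthogonal class. After smoothing this becomes $(\ln T)/T$. It
agrees in form with (\ref{law}), and the factor two is accounted for by the
doubling of the localization length.

We can now assess the scheme of \cite{cohen} for localized networks. The
classification by explored region is exact, as (\ref{K}) shows. The weights,
however, are far from classical. Both the BLC scheme and its proposed
modification assign the plateau to orbits of classically typical volume, which
is at least of order $t^{1/2}$. Such an orbit reaches a distance of at least
$c\,t^{1/(2d)}$. By part (d), all these orbits together contribute at most
\[
Ct^2\exp\big(-c\,t^{1/(2d)}\big).
\]
Consequently no correction factor applied to them can both describe their true
contribution and restore the plateau.

The volume $\Omega(T)$ can also be read off from spectra. Redraw each phase
independently with probability $q$, and correlate the traces before and after.
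Each term of (\ref{mu}) is multiplied by $(1-q)^{\#\cE(n)}$. By part (a), if
$q\,\Omega(T)\to z$, the resulting parametric form factor tends to $e^{-z}$.

\section{Concluding Remarks}

Localization has an exact description in terms of periodic orbits in every
dimension. The point spectrum is the weight of the orbits that spend a finite
fraction of their period at the root. In an exponentially localized network
these orbits fill a ball of logarithmic radius, and the Heisenberg time of that
ball fixes the approach to the plateau through (\ref{law}).

The limitations are as follows. Theorems \ref{dual} and \ref{exact} hold at any
disorder, but Theorem \ref{main} takes (L) as input. It is unconditional for
the unitary Anderson model in $d=1$, and at strong disorder in every $d$. We
have not computed how $\gamma$, or the breaktime itself, depends on the
conductance at weak disorder in $d=2,3$. Parts (a)--(c) concern the smoothed
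form factor, and the extension from networks to billiards is not proved. Since
(\ref{V}) remains exact in the diffusive and critical regimes, it offers a
starting point for those cases.

\end{document}
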